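\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\taum}{\tau^{-}}
\newcommand{\bhat}{\hat{\beta}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Walc}{\mathcal{W}}
\newcommand{\Mgl}{\mathcal{M}_{g,l}}
\newcommand{\fiber}{\mu^{-1}(\{1\})}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ureg}{U^{\mathrm{reg}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Decomposable representations by minimization]{Decomposable representations by minimization and Lagrangian subspaces of moduli spaces of surface groups}
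\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffhauser defined an involution on the moduli space of representations of a punctured surface group into a compact connected Lie group, and proved that its fixed-point set is a stratified Lagrangian subspace. The hard part is to show that this set is not empty, which he deduced from a real convexity theorem for group-valued momentum maps. We give a short proof of his theorem, for every genus, group and choice of conjugacy classes, in which fixed points are found without symplectic geometry. In positive genus we write one down. In genus zero we minimize a convex function of the conjugacy classes over polygons with symmetric vertices.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof of the main theorem of \cite{Sch}, which produces a Lagrangian subspace in the moduli space $\Mgl$ of representations of the fundamental group of a surface of genus $g\geq 0$ with $l\geq 0$ punctures. We first describe the objects involved.

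Let $U$ be a compact connected Lie group and let $\calC_1,\dots,\calC_l$ be conjugacy classes of $U$. The group $U$ acts by simultaneous conjugation on
$$M:=(U\times U)^g\times\calC_1\times\cdots\times\calC_l,$$
and the map
$$\mu:M\to U,\qquad \mu(a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_l)=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_l$$
is equivariant. Points of $\fiber$ are called \emph{representations}, and $\Mgl:=\fiber/U$. As in \cite{Sch}, \emph{we assume throughout that $\fiber\neq\emptyset$}.

The symplectic geometry of these spaces goes back to Atiyah and Bott \cite{AB} and to Goldman \cite{Gol}. We use the description of Alekseev, Malkin and Meinrenken \cite{AMM}: $M$ carries an invariant $2$-form $\w$, recalled in section \ref{involution}, which makes $\Mgl$ a disjoint union of symplectic manifolds, one for each orbit type. These are the \emph{strata} of $\Mgl$.

\begin{definition}[Stratified Lagrangian subspace, \cite{Sch}]
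A subset of $\Mgl$ is a \emph{stratified Lagrangian subspace} if it is non-empty and meets each stratum either in the empty set or in a Lagrangian submanifold.
\end{definition}

Fix an involutive automorphism $\tau$ of $U$ \emph{of maximal rank}. This means that the anti-automorphism $\taum(u):=\tau(u^{-1})$ is the identity on some maximal torus $T$, which we also fix. Every $U$ has such an automorphism \cite{Loos}. For $U(n)$ one may take complex conjugation, and $\taum$ is then transposition. The form $\w$ is defined using an invariant scalar product $(\cdot\,|\,\cdot)$ on $\fu=\mathrm{Lie}(U)$, which is taken to be $\tau$-invariant. Elements fixed by $\taum$ are called \emph{symmetric}. Since $\taum(\kappa t\kappa^{-1})=\tau(\kappa)t\tau(\kappa)^{-1}$ for $t\in T$, the map $\taum$ preserves every conjugacy class.

\begin{definition}[The map $\beta$, {\cite[Definition 4.1]{Sch}}]\label{def_beta}
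Define maps $M\to U$ by $m_i:=[a_i,b_i]$ for $1\leq i\leq g$, by $m_{g+j}:=c_j$ for $1\leq j\leq l$, and by
$$p_k:=m_{k+1}\cdots m_{g+l},\qquad q_k:=\taum(p_k)\qquad(0\leq k\leq g+l).$$
Then $\beta:M\to M$ is given by
$$a_i\circ\beta=q_i\,\tau(b_i)\,q_i^{-1},\qquad b_i\circ\beta=q_i\,\tau(a_i)\,q_i^{-1},\qquad c_j\circ\beta=q_{g+j}\,\taum(c_j)\,q_{g+j}^{-1}.$$
\end{definition}

\begin{theorem}[Schaffhauser, {\cite[Theorem 6.1]{Sch}}]\label{main}
For every compact connected Lie group $U$ and all $g,l\geq 0$, the map $\beta$ induces an involution $\bhat$ of $\Mgl$, and $\Fix(\bhat)$ is a stratified Lagrangian subspace of $\Mgl$. In particular, whenever $\Mgl$ is smooth, that is, consists of a single stratum, $\Fix(\bhat)$ is a non-empty Lagrangian submanifold of it.
\end{theorem}

In \cite{Sch} the smooth case is referred to as the generic one; see remark \ref{generic}. Our proof has three parts.
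\begin{enumerate}
\item[1.] One telescoping product shows that $\mu\circ\beta=\taum\circ\mu$ and $\beta^*\w=-\w$ (section \ref{involution}).
\item[2.] For $g=0$ we let the conjugacy classes vary, and minimize over $\Fix(\beta)$ a function measuring how far they are from the prescribed ones. The minimum turns out to be a global minimum of the unconstrained function, so it is zero (section \ref{minima} and subsections \ref{simply_connected} and \ref{arbitrary}).
\item[3.] For $g\geq 1$ we give a formula for a representation fixed by $\beta$ (subsection \ref{genus}).
\end{enumerate}
These are put together in section \ref{lagrangian}, and section \ref{application} recovers an application to unitary matrices. Apart from the construction of the symplectic strata, which is needed to state the theorem, we quote only textbook facts about manifolds and compact Lie groups.

Let us compare this with earlier work. For $U=U(n)$ and $g=0$, fixed points were first found by Falbel and Wentworth \cite{FW}. They too vary the conjugacy classes. They argue by induction on $n$ and wall-crossing, using the solution of the multiplicative eigenvalue problem by parabolic bundles. The general proof in \cite{Sch}, which builds on \cite{Sch_CJM}, lifts the quasi-Hamiltonian structure to a covering and applies the real convexity theorem of \cite{Sch_conv}. That theorem is an analogue of the one of O'Shea and Sjamaar \cite{OSS}. It rests in turn on a symplectic slice, the local normal form for torus actions and the local-global principle of \cite{HNP}. Among related later results are Paradan's proof of the O'Shea--Sjamaar theorem for K\"ahler manifolds \cite{Par} and the real Mehta--Seshadri correspondence of Biswas and Schaffhauser \cite{BS}. None of these results is used here.

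Several of our ideas are borrowed. Using even indices to exclude spurious local minima is due to Atiyah \cite{Atiyah}, and was extended to degenerate functions by Kirwan \cite{Kirwan}. Comparing a Hessian with its restriction to the fixed-point set of an involution is Duistermaat's method \cite{Duist}. Lemma \ref{pass} is a form of the principle that a mountain pass has index at most one (compare \cite{Hofer}). Restricting to the preimage of an open alcove is the usual cross-section construction, as in \cite{Sch_conv}. The calculus of $2$-forms in section \ref{involution} is taken from \v{S}evera \cite{Severa}, and solving a commutator equation with a Coxeter element is Got\^o's trick \cite{Goto}. What we add is a choice of manifold and function for which the Morse-theoretic argument can be carried out by hand, and the observation that Got\^o's trick is compatible with $\beta$.

\section{The involution $\beta$ and the $2$-form}\label{involution}

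In this section we establish the formal properties of $\beta$. Let $\theta^L=u^{-1}du$ and $\theta^R=du\,u^{-1}$ be the Maurer--Cartan forms. For smooth maps $u,v$ from a manifold to $U$, put $\{u,v\}:=\frac12(u^*\theta^L\wedge v^*\theta^R)$, where $(A\wedge B)(X,Y):=(A(X)\,|\,B(Y))-(A(Y)\,|\,B(X))$. The form $\w$ of \cite{AMM} is built by three rules.
\begin{itemize}
\item A class $\calC$, with momentum map the inclusion, carries the form
$$\w_{\calC}(X^\sharp_c,Y^\sharp_c)=\tfrac12\big((\Ad_cX\,|\,Y)-(\Ad_cY\,|\,X)\big),$$
where $X^\sharp_c$ is the velocity of $e^{sX}ce^{-sX}$ at $s=0$.
\item The space $U\times U$, with momentum map $[a,b]$, carries the form
$$\{a,b\}+\{a^{-1},b^{-1}\}+\{ab,a^{-1}b^{-1}\}.$$
\item A product $M_1\times M_2$ carries the momentum map $\mu_1\mu_2$ and the form $\w_1+\w_2+\{\mu_1,\mu_2\}$.
\end{itemize}

Following \cite{Severa}, consider pairs $(u,\nu)$ consisting of a $U$-valued map and a $2$-form on a given manifold, with the product
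$$(u,\nu)(v,\nu'):=(uv,\ \nu+\nu'+\{u,v\}).$$
This product is associative, because $(uv)^*\theta^L=\Ad_{v^{-1}}u^*\theta^L+v^*\theta^L$ and $(uv)^*\theta^R=u^*\theta^R+\Ad_uv^*\theta^R$. It makes the pairs a group, with $(u,\nu)^{-1}=(u^{-1},-\nu)$. The pairs $(1,\nu)$ are central, so \emph{conjugation by a pair, and the commutator of two pairs, depend only on the underlying maps}. As $\tau$ is an isometry, $\tau(u,\nu):=(\tau(u),\nu)$ is an automorphism of this group. Composing it with inversion gives the anti-automorphism $\taum(u,\nu)=(\taum(u),-\nu)$.

Write $\hat u:=(u,0)$. If $c=\kappa t\kappa^{-1}$, where $\kappa$ is a smooth map and $t\in T\cap\calC$ is constant, then
\begin{equation}\label{class}
(c,c^*\w_{\calC})=\hat\kappa\,\hat t\,\hat\kappa^{-1}.
\end{equation}
Indeed, the form on the right is $\{\kappa t,\kappa^{-1}\}$. On two vectors which $\kappa^*\theta^L$ sends to $X$ and $Y$, both forms take the value $\frac12((\Ad_tX\,|\,Y)-(\Ad_tY\,|\,X))$.

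\begin{proposition}\label{formal}
The map $\beta$ is an involution. It satisfies $\beta(u.x)=\tau(u).\beta(x)$ and $\beta^*\w=-\w$, and $p_k\circ\beta=\taum(p_k)$ for all $k$. In particular, $\mu\circ\beta=\taum\circ\mu$.
\end{proposition}

\begin{proof}
Lift $m_k$, $p_k$ and $q_k$ to the pairs
$$\mathbf m_i:=[\hat a_i,\hat b_i],\quad \mathbf m_{g+j}:=(c_j,c_j^*\w_{\calC_j}),\quad \mathbf p_k:=\mathbf m_{k+1}\cdots\mathbf m_{g+l},\quad \mathbf q_k:=\taum(\mathbf p_k).$$
The three rules say that $\mathbf p_0=(\mu,\w)$. We claim that
$$\beta^*\mathbf m_k=\mathbf q_k\,\taum(\mathbf m_k)\,\mathbf q_k^{-1}.$$
For $k\leq g$, both sides equal $\mathbf q_k[\tau(\hat b_k),\tau(\hat a_k)]\mathbf q_k^{-1}$. For $k=g+j$, write locally $c_j=\kappa t\kappa^{-1}$ with $t\in T$ constant. Then $c_j\circ\beta$ is the conjugate of $t$ by $q_k\tau(\kappa)$. By \eqref{class}, both sides equal the conjugate of $\hat t$ by $\mathbf q_k\tau(\hat\kappa)$.

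Since $\mathbf q_k\taum(\mathbf m_k)=\mathbf q_{k-1}$, the claim reads $\beta^*\mathbf m_k=\mathbf q_{k-1}\mathbf q_k^{-1}$. The product telescopes to $\beta^*\mathbf p_k=\mathbf q_k$. Thus $p_k\circ\beta=q_k$, and the case $k=0$ also gives $\beta^*\w=-\w$.

It follows that $q_k\circ\beta=p_k=\tau(q_k)^{-1}$. Applying $\beta$ twice conjugates each coordinate by the corresponding $(q_k\circ\beta)\,\tau(q_k)=1$, so $\beta^2=\mathrm{Id}$. Finally, each coordinate of $\beta(x)$ is the image under $\tau$ of a word in the coordinates of $x$. This gives $\beta(u.x)=\tau(u).\beta(x)$.
\end{proof}

\section{Local and global minima}\label{minima}

This section contains the one global fact we need about smooth functions. The \emph{index} of a critical point is the number of negative eigenvalues of its Hessian. Critical points may be degenerate, and local minima need not be strict.

\begin{lemma}\label{pass}
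Let $N$ be a connected manifold and let $f:N\to[0,\infty)$ be smooth and proper. Assume that every critical point of $f$ is a local minimum or has index at least $2$. Then every local minimum of $f$ is a global minimum.
\end{lemma}

\begin{proof}
We begin with a local statement.
\begin{itemize}
\item[$(*)$] \emph{If $z$ is not a local minimum and $\rho=f(z)$, then $z$ has a neighbourhood $O$ such that $O\cap\{f<\rho\}$ is connected and dense in $O\cap\{f\leq\rho\}$.}
\end{itemize}
At a regular point this is clear, since $f$ is a local coordinate. Otherwise the index is at least $2$. Choose a coordinate neighbourhood $O=D\times D'$ centred at $z$, with $D$ a closed $2$-disc and $D'$ a ball, such that $f$ is strictly concave on every slice $D\times\{y\}$. Then $f<\rho$ on $\partial D\times\{0\}$. After shrinking $D'$, we have $f<\rho$ on the connected set $\partial D\times D'$. From any interior point of a slice, move within that slice in a direction in which the derivative of $f$ is $\leq 0$. By strict concavity, $f$ decreases strictly until we reach $\partial D\times D'$. This proves $(*)$.

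Now suppose that $x$ is a local minimum and $f(y)<f(x)$. For $r>f(y)$, let $W_r$ be the path component of $y$ in the open set $\{f<r\}$. Put $\rho:=\sup\{r: x\notin W_r\}$. Then $\rho\geq f(x)$, and $\rho$ is finite because $N$ is connected. Paths are compact, so $x\notin W_\rho$.

A point $z\in\overline{W_\rho}\setminus W_\rho$ satisfies $f(z)=\rho$ and is not a local minimum. Hence $x\notin\overline{W_\rho}$. Moreover, by $(*)$, the set $\overline{W_\rho}$ contains a neighbourhood of each such $z$ in $\{f\leq\rho\}$. So the compact set $\overline{W_\rho}$ is open in $\{f\leq\rho\}$, and it has a compact neighbourhood $P$ in $N$ with $P\cap\{f\leq\rho\}=\overline{W_\rho}$. We have $x\notin P$, and $f\geq\rho+\varepsilon$ on $\partial P$ for some $\varepsilon>0$. Thus $W_{\rho+\varepsilon}$ stays inside $P$ and misses $x$, contrary to the definition of $\rho$.
\end{proof}

\section{Existence of representations fixed by $\beta$}\label{existence}

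We now come to the core of the paper, which is the following statement.

\begin{theorem}[Existence of fixed representations]\label{fixed}
$\Fix(\beta)\cap\fiber\neq\emptyset$.
\end{theorem}

Suppose first that $g=0$. If $l\leq1$ then $M$ is a point, so let $l\geq2$. The solutions of $c_1\cdots c_l=1$ in $U^l$, with no condition on conjugacy classes, correspond bijectively to the points $(p_1,\dots,p_{l-1})\in U^{l-1}$ by
$$c_j=p_{j-1}p_j^{-1},\qquad p_0=p_l=1.$$
We call such a point a \emph{polygon}, with \emph{vertices} $p_k$ and \emph{sides} $c_j$. By proposition \ref{formal}, whatever the classes of the sides, $\beta$ applies $\taum$ to each vertex. We therefore view $\beta$ as an isometric involution of $U^{l-1}$, with its bi-invariant metric, which preserves the class of each side. In genus zero, theorem \ref{fixed} becomes the following assertion.
\begin{itemize}
\item[(P)] \emph{For every polygon there is a polygon with symmetric vertices whose sides are respectively conjugate to those of the first.}
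\end{itemize}

\subsection{The case of genus zero and a simply connected group}\label{simply_connected}

Let $U$ be simply connected. Let $\Walc\subset\ft=\mathrm{Lie}(T)$ be an open alcove. It is a bounded convex set, defined by finitely many affine inequalities $\ell_i>0$. Let $\Ureg$ be the set of \emph{regular} elements, that is, of those $u$ for which $\ker(1-\Ad_u)$ is the Lie algebra of a maximal torus. We use three classical facts \cite[Chapter V]{BtD}, \cite[\S5]{Bourbaki}.
\begin{itemize}
\item The set $U\setminus\Ureg$ is a finite union of smooth images of compact manifolds of dimension at most $\dim U-3$.
\item The map $(\kappa T,\lambda)\mapsto\kappa e^{\lambda}\kappa^{-1}$ is a diffeomorphism $U/T\times\Walc\to\Ureg$.
\item The manifold $U/T$ is simply connected.
\end{itemize}

Let $R\subset U^{l-1}$ be the set of polygons all of whose sides are regular. Any $l-1$ of the sides form coordinates on $U^{l-1}$. Hence $R$ is open, dense and connected, by the first fact and transversality. Put
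$$N:=\{x\in R: c_l(x)\in\exp\Walc\}.$$
Since $c_l=p_{l-1}$, this is an open subset of $U^{l-2}\times\exp\Walc$. It is stable under $T$ and under $\beta$. By the second fact, $c_l$ defines an equivariant map $R\to U/T$, which is thus a fibre bundle with fibre $N$. By the third fact, \emph{$N$ is connected}. Also \emph{$N^\beta:=N\cap\Fix(\beta)$ is not empty}, because it contains a generic point of $T^{l-2}\times\exp\Walc$.

Given $\lambda_1,\dots,\lambda_l\in\Walc$, define smooth class functions $\phi_j$ on $\Ureg$, and a function $f$ on $N$, by
$$\phi_j(\kappa e^\lambda\kappa^{-1}):=\sum_i\Big(\frac{\ell_i(\lambda)}{\ell_i(\lambda_j)}+\frac{\ell_i(\lambda_j)}{\ell_i(\lambda)}-2\Big),\qquad f:=\sum_{j=1}^l\phi_j\circ c_j.$$
As a function of $\lambda$, $\phi_j$ is convex and non-negative, vanishes only at $\lambda_j$, and tends to infinity at $\partial\Walc$. Since $N$ is closed in $R$, it follows that $f:N\to[0,\infty)$ is proper. It is invariant under $T$ and $\beta$. It vanishes exactly where each $c_j$ is conjugate to $e^{\lambda_j}$.

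\begin{proposition}[Critical points of $f$]\label{critical}
Let $x\in N$ be a critical point of $f$. Let $H$ be the Hessian of $f$, viewed as a symmetric operator on $T_xN$, and let $E$ be the sum of its negative eigenspaces.
\begin{enumerate}
\item[(i)] There is $\xi\in\ft$ such that $\exp(\R\xi)$ fixes $x$, and such that the infinitesimal action $J$ of $\xi$ on $T_xN$ restricts to an invertible skew-symmetric operator on $E$. In particular, $\dim E$ is even.
\item[(ii)] If $E=0$, then $x$ is a local minimum of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We trivialize tangent bundles by right translation, so that $T_xN=\fu^{l-2}\oplus\ft$. The gradient $\nabla\phi_j:\Ureg\to\fu$ is equivariant, because $\phi_j$ is a class function. In particular the maps $\xi_j:=(\nabla\phi_j)\circ c_j$ satisfy $\Ad_{c_j}\xi_j=\xi_j$. Put $u_j:=c_j(x)$ and $\ft_j:=\ker(1-\Ad_{u_j})$, so that $\ft_l=\ft$.

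\smallskip
\emph{Step 1: the element $\xi$.} Let $\theta_k:=p_k^*\theta^R$. Then $\theta_0=\theta_l=0$ and $c_j^*\theta^R=\theta_{j-1}-\Ad_{c_j}\theta_j$. Therefore
\begin{equation}\label{df}
df=\sum_{j=1}^{l}(\xi_j\,|\,\theta_{j-1}-\theta_j)=\sum_{k=1}^{l-1}(\xi_{k+1}-\xi_k\,|\,\theta_k).
\end{equation}
At $x$ we get $\xi_1=\dots=\xi_{l-1}=:\xi$ and $\xi_l-\xi\perp\ft$. The vector $\xi$ is fixed by $u_1,\dots,u_{l-1}$, hence by $u_l$, so it lies in $\ft$. So does $\xi_l(x)$, and therefore $\xi_l(x)=\xi$ too.

Let $L\supset T$ be the stabilizer of $\xi$ in $U$, let $\fl=\ker\ad\xi$ be its Lie algebra, and let $\fm:=\fl^\perp$. Each $u_j$ lies in $L$. Each $\ft_j$ is abelian and contains $\xi$, so $\ft_j\subset\fl$. Consequently
\begin{equation}\label{invertible}
\ad\xi\ \text{ and }\ 1-\Ad_{u_j}\ \text{ restrict to invertible operators on }\fm.
\end{equation}
The group $\exp(\R\xi)$ acts on $N$ by isometries preserving $f$. Its fixed-point set is $Z:=N\cap L^{l-1}$, which contains $x$. At each point of $Z$, the infinitesimal action $J$ is $\ad\xi$ on every component, the tangent space of $Z$ is $\ker J$, and the normal space is $V:=\operatorname{im}J=\fm^{l-2}\oplus 0$. The operator $H$ commutes with $J$, so it preserves $T_xZ$ and $V$.

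\smallskip
\emph{Step 2: $x$ is a local minimum of $f|_Z$.} The map $L\times\ft_j\to L$ given by $(\kappa,\eta)\mapsto\kappa e^\eta u_j\kappa^{-1}$ has the surjective differential $(Y,\eta)\mapsto(1-\Ad_{u_j})Y+\eta$ at $(1,0)$. Near $x$ in $Z$ we can therefore write
$$c_j=\kappa_j\,e^{\eta_j}u_j\,\kappa_j^{-1},$$
with smooth maps $\kappa_j$ into $L$ and $\eta_j$ into $\ft_j$, and with $\eta_j(x)=0$. The $1$-form $\psi:=(\xi\,|\,\theta^R)$ satisfies $(uv)^*\psi=u^*\psi+v^*\psi$ for $L$-valued maps $u,v$. Hence $c_j^*\psi=d(\xi\,|\,\eta_j)$, and the relation $c_1\cdots c_l=1$ gives $\sum_jd(\xi\,|\,\eta_j)=0$. So $\sum_j(\xi\,|\,\eta_j)=0$ near $x$. The function $\eta\mapsto\phi_j(e^\eta u_j)$ is convex near $0\in\ft_j$, with gradient $\xi$ at $0$. Thus, near $x$ in $Z$,
$$f=\sum_j\phi_j(e^{\eta_j}u_j)\ \geq\ \sum_j\big(\phi_j(u_j)+(\xi\,|\,\eta_j)\big)=f(x).$$

It follows that $H\geq0$ on $T_xZ$, so $E\subset V$. The skew-symmetric operator $J$ preserves $E$ and is injective on $V$. This proves (i).

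\smallskip
\emph{Step 3: $H$ is injective on $V$.} Let $v\in V$ satisfy $Hv=0$. The coefficients $\xi_{k+1}-\xi_k$ in \eqref{df} vanish at $x$, so
$$0=(Hv\,|\,v')=\sum_{k=1}^{l-1}\big(d\xi_{k+1}(v)-d\xi_k(v)\,\big|\,v'_k\big)\qquad\text{for all }v'\in T_xN.$$
Hence $d\xi_1(v)=\dots=d\xi_{l-1}(v)$. The vector $c_j^*\theta^R(v)$ lies in $\fm$, so by \eqref{invertible} it equals $(1-\Ad_{u_j})Y_j$ for some $Y_j\in\fm$. In other words, $v$ moves the $j$-th side by infinitesimal conjugation by $Y_j$. By equivariance, $d\xi_j(v)=[Y_j,\xi]$. Now \eqref{invertible} gives $Y_1=\dots=Y_{l-1}=:Y$. As $c_1,\dots,c_{l-1}$ are coordinates on $U^{l-1}$, the vector $v$ is the velocity of $e^{sY}.x$ at $s=0$. Its last component is then $(1-\Ad_{u_l})Y$, which vanishes because $v\in V$. So $Y=0$ and $v=0$.

\smallskip
To prove (ii), suppose that $E=0$. By step 3, $H$ is positive definite on $V$. Use the coordinates $(z,v)\mapsto(e^{v_k}z_k)_k$ near $x$, with $z\in Z$ and $v\in V$. In a small product neighbourhood of $(x,0)$, each function $v\mapsto f(z,v)$ is convex. It is critical at $v=0$, because $df_z\circ J=0$. Hence $f(z,v)\geq f(z,0)\geq f(x)$, by step 2.
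\end{proof}

\begin{proof}[Proof of \textup{(P)} for simply connected $U$]
It suffices to treat a polygon in $R$. Indeed $R$ is dense, and by compactness of $U$ we may pass to the limit in both the symmetric vertices and the conjugating elements. After conjugation, we may assume that the given polygon lies in $N$. Choose $\lambda_j\in\Walc$ so that its $j$-th side is conjugate to $e^{\lambda_j}$. Then $\min_Nf=0$, and we must show that $f$ vanishes somewhere on $N^\beta$.

Since $f$ is proper, it attains a minimum on the non-empty closed submanifold $N^\beta$, at some point $x$. Let $B:=d\beta_x$. The differential $df_x$ vanishes on $\ker(B-1)=T_xN^\beta$ by minimality, and on $\ker(B+1)$ because $f\circ\beta=f$. So $x$ is a critical point of $f$. Let $H$, $E$, $\xi$ and $J$ be as in proposition \ref{critical}.

As $\beta$ is an isometry preserving $f$, the involution $B$ preserves $E$. Since $\xi\in\ft$, we have $\beta(e^{s\xi}.y)=e^{-s\xi}.\beta(y)$ for all $y$, and hence $BJ=-JB$. Suppose that $E\neq0$, and take an eigenvector $v\in E$ of $B$. One of the non-zero vectors $v,Jv\in E$ is fixed by $B$. That vector is tangent to $N^\beta$ and the Hessian is negative on it, which contradicts the choice of $x$.

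Therefore $E=0$, and $x$ is a local minimum of $f$ on $N$. By proposition \ref{critical}, $f$ satisfies the hypothesis of lemma \ref{pass}. We conclude that $f(x)=\min_Nf=0$.
\end{proof}

\subsection{The case of genus zero and an arbitrary group}\label{arbitrary}

\begin{proof}[Proof of \textup{(P)} in general]
Let $\pi:G\to[U,U]$ be the universal covering. The group $G$ is compact. The automorphism $\tau$ lifts to an involution of $G$, which has maximal rank because its differential is $-1$ on $\ft\cap[\fu,\fu]$. Write the vertices of the given polygon as $p_k=z_k\pi(h_k)$, with $z_k$ central in $U$ and $h_k\in G$. By subsection \ref{simply_connected}, there is a polygon $(h'_k)$ in $G$ with symmetric vertices and with sides conjugate to those of $(h_k)$. The sides of the polygon $(z_k\pi(h'_k))$ are then conjugate to those of $(p_k)$. Its vertices are symmetric, because the centre of $U$ lies in $T$.
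\end{proof}

\subsection{The case of positive genus}\label{genus}

\begin{proof}[Proof of theorem \ref{fixed} for $g\geq1$]
Choose $t_j\in\calC_j\cap T$ and put $t:=t_1\cdots t_l$. Modulo $[U,U]$, the map $\mu$ is constant and equal to $t$. Since $\fiber\neq\emptyset$, the element $t$ lies in $T\cap[U,U]$. This is a maximal torus of $[U,U]$, with Lie algebra $\ft':=\ft\cap[\fu,\fu]$.

The automorphism $\sigma(u):=t\,\tau(u)\,t^{-1}$ is an involution which inverts every element of $T$. By definition \ref{def_beta}, the point
$$(a,\sigma(a),1,\dots,1,t_1,\dots,t_l)\in M$$
is fixed by $\beta$ for every $a\in U$. It remains to solve $[a,\sigma(a)]=t^{-1}$.

Let $\alpha_1,\dots,\alpha_r$ be simple roots, with reflections $s_1,\dots,s_r$. The involution $d\sigma$ exchanges the complex root spaces of $\alpha_i$ and $-\alpha_i$. It therefore has trace zero on the corresponding real plane in $\fu$, and fixes a non-zero vector $X_i$ of that plane. By the usual computation in $SU(2)$, the group $\exp(\R X_i)$ contains an element $n_i$ which normalizes $T$ and acts on it as $s_i$. Thus $n:=n_1\cdots n_r$ is fixed by $\sigma$ and acts on $\ft$ as the Coxeter element $w=s_1\cdots s_r$.

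The operator $1-w$ is invertible on $\ft'$. Indeed, if $wX=X$, then $s_1X-X=s_2\cdots s_rX-X$. Both sides vanish, by linear independence of the simple coroots. Repeating the argument shows that every $s_i$ fixes $X$, so $X=0$.

For $X\in\ft'$ take $a:=ne^X$. Then $\sigma(a)=ne^{-X}$ and
$$[a,\sigma(a)]=n\,e^X\,(ne^{-2X}n^{-1})\,e^X\,n^{-1}=\exp\big(2w(1-w)X\big).$$
As $X$ varies, this takes every value in $\exp\ft'$, including $t^{-1}$.
\end{proof}

\begin{remark}[Decomposable representations]
At a point of $\Fix(\beta)\cap\fiber$, the $p_k$ are symmetric and $p_0=p_{g+l}=1$. Moreover $m_k=p_{k-1}p_k^{-1}$ and $\tau(a_i)=p_i^{-1}b_ip_i$. Such a representation is therefore \emph{decomposable} in the sense of \cite[Definition 2.6]{Sch}, and theorem \ref{fixed} also recovers the existence of decomposable representations proved there.
\end{remark}

\section{The Lagrangian subspace of the moduli space}\label{lagrangian}

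To finish, we recall the definition of the strata \cite{AMM,Sch_quot}. For a closed subgroup $K\subset U$ with normalizer $\mathcal N(K)$, let $F_K$ be the set of points of $\fiber$ whose stabilizer is exactly $K$. It is a submanifold of $M$, on which $\mathcal N(K)/K$ acts freely. The quotient is the stratum $X_K\subset\Mgl$. Its symplectic form is the unique form whose pullback to $F_K$ is the restriction of $\w$.

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{formal}, $\beta$ is an involution which preserves $\fiber$ and sends orbits to orbits. So it induces an involution $\bhat$ of $\Mgl$. By theorem \ref{fixed}, $\Fix(\bhat)\neq\emptyset$.

Suppose that $\Fix(\bhat)$ meets $X_K$. Then there is $u\in U$ such that the diffeomorphism $\beta'(y):=u.\beta(y)$ of $M$ fixes a point of $F_K$. If $y$ has stabilizer $U_y$, then $\beta'(y)$ has stabilizer $u\tau(U_y)u^{-1}$. Hence $u\tau(K)u^{-1}=K$, and $\beta'$ preserves $F_K$. Now $\beta'$ covers $\bhat$ and reverses $\w$. So $\bhat$ restricts to a smooth anti-symplectic involution of $X_K$.

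The fixed-point set of this involution is a submanifold, whose tangent space at each point is the $(+1)$-eigenspace of $d\bhat$. The $(+1)$- and $(-1)$-eigenspaces are complementary and both isotropic. Hence both are Lagrangian.
\end{proof}

\begin{remark}[On generic classes]\label{generic}
For $U=U(n)$, suppose that for each $0<r<n$ no choice of $r$ eigenvalues from every $\calC_j$ has total product $1$. Then all representations are irreducible, and $\Mgl$ is a single stratum. In \cite{Sch}, classes are called generic when they have maximal dimension, and $\Mgl$ is then taken to be smooth. That condition alone does not give a single stratum. For four classes of trace zero in $SU(2)$, viewed as the unit quaternions, the representations $(i,-i,i,-i)$ and $(i,-i,j,-j)$ have stabilizers of different dimensions. This is why smoothness appears as a hypothesis in the last sentence of theorem \ref{main}. The stratified statement holds for all classes.
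\end{remark}

\section{Application: products of unitary matrices}\label{application}

In terms of polygons, the compact version of Thompson's problem solved in \cite{Sch} is a change of variables in (P).

\begin{corollary}[{\cite[Theorem 7.2]{Sch}}]
Let $\calC_1,\dots,\calC_l$ be conjugacy classes of $U(n)$. There are $c_j\in\calC_j$ with $c_1\cdots c_l=1$ if and only if there are $A_j\in U(n)$ with $A_j^tA_j\in\calC_j$ and $A_1\cdots A_l=1$.
\end{corollary}

\begin{proof}
The solutions of $A_1\cdots A_l=1$ are given by $A_j=B_{j-1}B_j^{-1}$, with $B_k\in U(n)$ and $B_0=B_l=1$. Put $p_k:=B_k^tB_k$. Then $p_{j-1}p_j^{-1}=B_j^t(A_j^tA_j)(B_j^t)^{-1}$. Every symmetric unitary matrix equals $e^{iS}$ with $S$ real symmetric, and hence equals $B^tB$ with $B=e^{iS/2}$. So the second condition says that some polygon with symmetric vertices has its sides in the $\calC_j$. By (P), this is equivalent to the first condition.
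\end{proof}

\end{document}
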